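\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Well-posedness and $L^p$ estimates for fully coupled FBSDEs\\ with jumps of infinite variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We determine when jumps alone make fully coupled forward-backward stochastic differential equations (FBSDEs) well-posed on arbitrary time intervals, without monotonicity and without a non-degenerate Brownian part. Let the L\'evy measure be comparable, near the origin, to a radially non-increasing density. Then all non-degenerate Lipschitz systems with bounded data are uniquely solvable if and only if the jumps have infinite variation. The backward component may be multidimensional, the jump coefficient may depend on it, and neither symmetry nor scaling is assumed. In the well-posed case we obtain a Lipschitz decoupling field and $L^p$ estimates for all $p\ge2$ on the whole interval.

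\section{Introduction}

The theory of nonlinear backward stochastic differential equations (BSDEs) goes back to Pardoux and Peng \cite{PP}. Tang and Li \cite{TL} added a Poisson random measure to the driving noise, and Barles, Buckdahn and Pardoux \cite{BBP} related these equations to integro-partial differential equations.

Once the forward equation depends on the backward unknown, Lipschitz assumptions give solvability at best on small time intervals. For Brownian noise there are three classical ways to reach an arbitrary interval: the monotonicity condition of Hu and Peng \cite{HP} and Peng and Wu \cite{PW}, the weak coupling condition of Pardoux and Tang \cite{PT}, and non-degeneracy of the noise, used by Ma, Protter and Yong \cite{MPY} and by Delarue \cite{D}. See also Ma, Wu, Zhang and Zhang \cite{MWZZ}. Only the third way puts no sign or size restriction on the coupling.

For FBSDEs with jumps, Wu \cite{W1,W2} proved well-posedness under monotonicity. Li and Wei \cite{LW} obtained global $L^2$ estimates under the same condition, and $L^p$ estimates on small intervals. Meng and Yang \cite{MY} and Zheng and Shi \cite{ZS} showed how to pass from $L^2$ to $L^p$ on a given interval, and the recent global results of Feng and Garry \cite{FG} and Keyworth \cite{Ke} again rest on monotonicity. Shamarova and S\'a Pereira \cite{SS} avoid monotonicity, but they need a non-degenerate Brownian part. This leaves the question whether the jumps themselves can play the role of the non-degenerate noise, and how many jumps are needed.

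The closest earlier results concern nonlocal PDEs. The Burgers equation with dissipation of stable order at least one is globally regular, while shocks form below order one; see Kiselev, Nazarov and Shterenberg \cite{KNS} and Alibaud, Droniou and Vovelle \cite{ADV}. Zhang \cite{Z1} treated systems with additive stable-type noise of order greater than one by a probabilistic method. In \cite{Z2} he treated equations of order exactly one, using Silvestre's H\"older estimate \cite{S}. For the scalar Burgers equation with a symmetric kernel satisfying regularity and scaling conditions, Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV} found the exact threshold for global regularity. In probabilistic terms their condition says that the underlying L\'evy process has infinite variation.

Our main objective is to show that this threshold governs fully coupled FBSDEs with jumps in all dimensions. Suppose that the L\'evy measure $\lambda$ is comparable near the origin to a radially non-increasing density. We prove (Theorem \ref{th:iff}) that all non-degenerate systems of the form (\ref{fbsde}) below are uniquely solvable on arbitrary time intervals if and only if
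\begin{equation}\label{iv}
\int_E(1\wedge|e|)\,\lambda(de)=\infty .
\end{equation}
The Brownian coefficient may vanish, the jump coefficient may depend on $Y$, the density may be rough and non-symmetric, and the coefficients are only measurable in time. The positive half (Theorem \ref{th:wp}) holds under a more general hypothesis, which also allows one-sided jumps. It yields $L^p$ estimates of the type studied in \cite{LW}, for every $p\ge2$, on the whole interval and without monotonicity (Theorem \ref{th:lp}). The negative half (Proposition \ref{pr:nonuniq}) holds for every L\'evy measure of finite variation.

The proof propagates a modulus of continuity, an idea of Kiselev, Nazarov and Volberg \cite{KNV} which was developed in \cite{KNS,DKSV}. Their equations have a fixed dissipation operator. Here the jump law depends on the solution, so its perturbation has the same order as the dissipation, and its compensator acts as a drift which may be unbounded. We deal with this by a modulus which need not be concave, but whose square is a concave function of the squared distance (Lemma \ref{le:mod}), and by a lower bound for the dissipation which compares two different jump laws (Lemma \ref{le:gain}). The latter combines an averaging argument in the spirit of Constantin and Vicol \cite{CV} with a pairing of marks related to the refined basic coupling of Luo and Wang \cite{LuW}. No regularity theory for PDEs is used.

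As in \cite{D}, the coefficients are deterministic and the noise coefficients do not depend on the martingale integrands. We also need an absolutely continuous component in the jump law. Proposition \ref{pr:lattice} shows that this last requirement cannot simply be removed.

Section 2 fixes the setting and recalls the theory on small time intervals. In Section 3 we first prove the a priori estimate, then well-posedness and the $L^p$ estimates, and finally the necessity of (\ref{iv}).

\section{Preliminaries}

Let $B$ be a $d$-dimensional Brownian motion and $\mu$ an independent Poisson random measure on $\R^+\times E$, $E=\R^{n_0}\setminus\{0\}$, with compensator $ds\,\lambda(de)$. We assume $\int_E(1\wedge|e|^2)\lambda(de)<\infty$ and write $\tilde\mu$ for the compensated measure. The filtration $(\F_t)$ is the completed one generated by $B$ and $\mu$. We denote by $\|\cdot\|$ the norm of $L^2(\lambda)$, and use the following spaces on a time interval:
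\begin{itemize}
\item $\mathcal S^2$: adapted c\`adl\`ag processes with $\EE\sup_s|\psi_s|^2<\infty$;
\item $\mathcal M^2$: predictable processes with $\EE\int|Z_s|^2ds<\infty$;
\item $\mathcal K^2_\lambda$: predictable functions $K_s(e)$ with $\EE\int\|K_s\|^2ds<\infty$.
\end{itemize}
For $p\ge2$ we use Kunita's inequality \cite[Theorem 4.4.23]{A} and the inequality of \cite[Lemma 3.1]{LW}:
\begin{align}
\EE\sup_s\Big|\int_t^s\!\!\int_EK\,d\tilde\mu\Big|^p&\le C_p\,\EE\Big[\Big(\int\|K_s\|^2ds\Big)^{p/2}+\int\!\!\int_E|K_s(e)|^p\lambda(de)ds\Big],\label{kunita}\\
\EE\Big(\int\|K_s\|^2ds\Big)^{p/2}&\le(p/2)^{p/2}\,\EE\Big(\int\!\!\int_E|K|^2d\mu\Big)^{p/2}.\label{liwei}
\end{align}
Both also hold conditionally on $\F_t$.

\subsection{Fully coupled FBSDEs with jumps}

Fix $T>0$. For $t\in[0,T]$ and $\zeta\in L^2(\F_t;\R^n)$ we consider, on $[t,T]$,
\begin{equation}\label{fbsde}
\left\{\begin{aligned}
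dX_s&=b\Big(s,X_s,Y_s,\int_EK_s(e)l(e)\lambda(de)\Big)ds+\sigma(s,X_s)dB_s+\int_Eh(s,X_{s-},Y_{s-},e)\tilde\mu(dsde),\\
dY_s&=-g(s,X_s,Y_s,Z_s,K_s)ds+Z_sdB_s+\int_EK_s(e)\tilde\mu(dsde),\\
X_t&=\zeta,\qquad Y_T=\Phi(X_T).
\end{aligned}\right.
\end{equation}
A solution is a quadruple $(X,Y,Z,K)\in\mathcal S^2\times\mathcal S^2\times\mathcal M^2\times\mathcal K^2_\lambda$ with values in $\R^n\times\R^m\times\R^{m\times d}\times\R^m$. The coefficients are deterministic and Borel, and $l$ is real valued. We assume, for a constant $L\ge1$:
\begin{description}
\item[(H2.1)] (i) $b,\sigma,g,\Phi$ are $L$-Lipschitz in all arguments other than time. The last argument of $g$ ranges over $L^2(\lambda;\R^m)$.

(ii) $|b(s,0,0,0)|+|\sigma(s,0)|+\|h(s,0,0,\cdot)\|+|g(s,x,0,0,0)|+|\Phi(x)|\le L$ for all $s,x$.

(iii) There are $\rho_0,\rho:E\to\R^+$ with
\[
|h(s,x,y,e)-h(s,x',y',e)|\le\rho_0(e)|x-x'|+\rho(e)|y-y'|,
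\]
and the norms of $\rho_0,\rho,l$ in $L^2(\lambda)$ and $L^\infty(\lambda)$ are at most $L$.

(iv) $\rho(e)l(e)=0$ for all $e$.
\end{description}

\begin{remark}\rm
Condition (iv) holds if $b$ does not depend on $K$, and also if $h$ does not depend on $y$. There is no monotonicity condition of any kind, not even for $g$ as a function of $K$.
\end{remark}

Since $|g|\le L(1+|y|+|z|+\|k\|)$ and $|\Phi|\le L$, It\^o's formula for $e^{Cs}|Y_s|^2$ gives a constant $L_0=L_0(L,T)$ such that every solution satisfies
\begin{equation}\label{bound}
|Y_s|\le L_0 .
\end{equation}
When two solutions are compared, a hat denotes their difference, and also the difference of a coefficient evaluated along them. The next lemma is standard; compare \cite{D} and \cite[Theorems 3.1 and 3.2]{LW}.

\begin{lemma}\label{le:local}
Assume {\rm(H2.1)}. For every $L_1>0$ there are $\delta_0>0$ and $C_1$, depending only on $L$ and $L_1$, with the following property. Let $0\le t_2-t_1\le\delta_0$ and let $\psi:\R^n\to\R^m$ be $L_1$-Lipschitz. For $t\in[t_1,t_2]$ and $\zeta\in L^2(\F_t)$, equation (\ref{fbsde}) on $[t,t_2]$ with $Y_{t_2}=\psi(X_{t_2})$ has a unique solution, and
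\begin{equation}\label{localest}
\EE\Big[\sup_s|\hat X_s|^2+\sup_s|\hat Y_s|^2+\int_t^{t_2}(|\hat Z_s|^2+\|\hat K_s\|^2)ds\Big|\F_t\Big]\le C_1|\hat\zeta|^2 .
\end{equation}
The function $u(t,x):=Y_t^{t,x}$ is deterministic and continuous. Every solution satisfies $Y_s=u(s,X_s)$ for all $s$, and
\begin{equation}\label{K}
K_s(e)=u\big(s,X_{s-}+h(s,X_{s-},Y_{s-},e)\big)-u(s,X_{s-}),\qquad dP\,ds\,\lambda(de)\text{-a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Freeze $(Y,K)=(y,k)$ in the forward equation, solve it, and then solve the BSDE. As $k$ enters the forward equation only through the drift,
\[
\EE\sup|\hat X|^2\le C\,\EE|\hat\zeta|^2+C\delta_0\,\EE\Big[\sup|\hat y|^2+\int\|\hat k_s\|^2ds\Big].
\]
The squared norm of $(\hat Y,\hat Z,\hat K)$ is at most $C(L,L_1)\EE\sup|\hat X|^2$. So the map is a contraction for small $\delta_0$. The same bounds, localized on sets of $\F_t$, give (\ref{localest}).

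The Picard iterates started from $(t,x)$ are independent of $\F_t$, so $u$ is deterministic. The identity $Y_t^{t,\zeta}=u(t,\zeta)$ holds for simple $\zeta$ by uniqueness, and for general $\zeta$ by (\ref{localest}). Hence $Y_s=u(s,X_s)$ a.s.\ for each $s$. From $u(t,x)=\EE[u(s,X_s)+\int_t^sg\,dr]$ we get $|u(t,x)-u(s,x)|\le C(1+|x|)\sqrt{s-t}$. Thus $Y$ and $u(\cdot,X)$ are both c\`adl\`ag, hence indistinguishable. Comparing their jumps shows that the two predictable sides of (\ref{K}) agree at the atoms of $\mu$, and therefore almost everywhere for its compensator.
\end{proof}

We call $u$ the \emph{decoupling field}. Formally it solves the quasilinear system
\[
\partial_tu+\tfrac12{\rm tr}(\sigma\sigma^TD^2u)+Du\,b+\int_E\big[u(t,x+h(t,x,u,e))-u-Du\,h(t,x,u,e)\big]\lambda(de)+g=0 .
\]

\section{Well-posedness and regularity results for fully coupled FBSDEs with jumps}

\subsection{Regularity results under the non-degeneracy condition}

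Let $U_{a,s}$ be the uniform probability on the ball of $\R^n$ with centre $a$ and radius $s$. Our non-degeneracy condition is the following.
\begin{description}
\item[(H3.1)] There are a measure $\pi$ on $(0,1]$, a Borel map $a:(0,1]\to\R^n$ and $\Lambda\ge1$ such that:

(i) for all $(t,x,y)$, the image of $\lambda$ under $h(t,x,y,\cdot)$ dominates $\int U_{a(s),s}\,\pi(ds)$;

(ii) $\lambda\{\rho+|l|>r\}\le\Lambda\,\pi((r/\Lambda,1])$ for all $r>0$;

(iii) $\int s\,\pi(ds)=\infty$.
\end{description}

\begin{remark}\rm
A radially non-increasing density is a mixture of the $U_{0,s}$. A non-increasing density on a half-line is a mixture of the $U_{s,s}$, so one-sided jumps are allowed. Condition (ii) restricts only the jumps through which $(Y,K)$ acts on $X$, and it is void if $\rho=l=0$. Any further noise which is Lipschitz in $x$ may be present.
\end{remark}

The main estimate improves a bound by $\frac32F$ on the increments of $u$ to a bound by $F$.

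\begin{proposition}\label{pr:key}
Assume {\rm(H2.1)} and {\rm(H3.1)}, and let $Q\ge1$. There is a non-decreasing Lipschitz function $F$ on $[0,\infty)$, depending only on $n,L,\Lambda,\pi,Q$, with $F(0)=0$, $F(r)\ge Q(1\wedge r)$, and the following property. Let $u$ be a decoupling field on $[t_1,t_2]$ as in Lemma \ref{le:local}. Suppose that $|u|\le Q/2$ and that, for all $s,x,x'$,
\begin{equation}\label{boot}
|u(t_2,x)-u(t_2,x')|\le F(|x-x'|),\qquad|u(s,x)-u(s,x')|\le\tfrac32F(|x-x'|).
\end{equation}
Then $|u(s,x)-u(s,x')|\le F(|x-x'|)$ for all $s\in[t_1,t_2]$ and all $x,x'$.
\end{proposition}

The proof needs some notation and three lemmas. In this subsection $C$ denotes constants depending only on $n,L,\Lambda$. Put $\Lambda_1=24n$, $\Lambda_2=2\Lambda_1\Lambda$, and for $r>0$
\[
N(r)=\int_1^2\pi((\Lambda_1\theta r,1])\,d\theta,\qquad A(r)=\int_0^rsN(s)\,ds,\qquad M(r)=1+\int_0^\infty N(s\vee r)\,ds .
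\]
The function $N$ is continuous and non-increasing, and vanishes for $r\ge1$. By (H3.1)(i) and (H2.1)(ii) we have $\int s^2\pi(ds)<\infty$, so $A$ is finite. By (H3.1)(iii), $\int_0^1N=\infty$, and in particular $N(0+)=\infty$. The ratio $N/A$ is non-increasing. So is $N/M$, because where $N(r)>0$,
\[
\frac{M(r)}{N(r)}=\frac1{N(r)}+\int_0^\infty\Big(\frac{N(s)}{N(r)}\wedge1\Big)ds .
\]
Note also that $M\ge1$ and $rN(r)\le M(r)$.

By (H3.1)(ii), $\lambda\{\rho+|l|>r\}\le\Lambda N(r/\Lambda_2)$. Integrating this bound, we find that for each $\ell>0$ the set $E_\ell=\{\rho+|l|\le\Lambda_2\ell\}$ satisfies
\begin{equation}\label{split}
\int_{E_\ell}(\rho+|l|)^2d\lambda\le CA(\ell),\qquad\int_{E\setminus E_\ell}(\rho+|l|)\,d\lambda\le CM(\ell).
\end{equation}

\begin{lemma}\label{le:div}
For every $r_1>0$ we have $\displaystyle\int_0^{r_1}\frac{N(r)}{M(r)+A(r)/r}\,dr=\infty$.
\end{lemma}

\begin{proof}
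Let $J(r)=1+\int_0^\infty N(s)(1\wedge\frac sr)ds$. Since $rN(r)\le2A(r)/r$, we have $M+A/r\le3J$. The function $J$ is non-increasing and $rJ(r)$ is non-decreasing, so $(1\wedge\frac sr)J(s)\le J(r)$ for all $s,r$. Hence, for every $r_2>0$,
\[
J(r)\le1+\int_{r_2}^\infty N(s)ds+J(r)\int_0^{r_2}\frac{N(s)}{J(s)}ds .
\]
If $N/J$ were integrable at $0$, we could make the last integral at most $\frac12$, and $J$ would be bounded. But $J(0+)=1+\int_0^\infty N=\infty$.
\end{proof}

\begin{lemma}\label{le:mod}
Let $c_0>0$ and $Q\ge1$. There is a non-decreasing $C^1$ function $F$ on $[0,\infty)$, linear near $0$, with $F(0)=0$ and $F(r)\ge Q(1\wedge r)$, such that $F(r)/r$ is non-increasing, $v\mapsto F(\sqrt v)$ is concave, and the following holds. For $r>0$ put
\[
\alpha(r)=\sup_{s\ge r}F'(s),\qquad\beta(r)=F(r)F'(r)/r .
\]
If $F(r)\le Q$, then there is $\ell=\ell(r)\ge r$ with
\begin{align}
F(\Lambda_1\ell)&\le2\ell\,F(r)/r,\label{mod1}\\
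1+\alpha(r)M(\ell)+\beta(r)A(\ell)&\le c_0N(\ell).\label{mod2}
\end{align}
\end{lemma}

\begin{proof}
Let $c=c_0/(3\Lambda_1^2)$, and consider the continuous non-increasing functions
\[
\alpha_*=cN/M,\qquad\beta_*=cN/A,\qquad\gamma_*=\alpha_*\wedge\sqrt{\beta_*}.
\]
Fix $r_1\in(0,1)$ with $cN(r_1)\ge1$. For $r_0\in(0,r_1)$, to be chosen below, define
\begin{equation}\label{ode}
F(r)=\gamma_*(r_0)\,r\quad(r\le r_0),\qquad F'(r)=\min\Big\{\alpha_*(r),\ \frac{r\beta_*(r)}{F(r)}\Big\}\quad(r\ge r_0).
\end{equation}
The differential equation has a unique global solution, and the one-sided derivatives at $r_0$ agree.

Put $k(r)=F(r)/r$. For $r\ge r_0$ we have $rk'=\min\{\alpha_*,\beta_*/k\}-k$. This is positive where $k<\gamma_*$ and non-positive where $k\ge\gamma_*$. As $k(r_0)=\gamma_*(r_0)$ and $\gamma_*$ is non-increasing, $k$ cannot fall below $\gamma_*$ on $[r_0,\infty)$. So $k$ is non-increasing, that is, $F'\le k$. Next, $\beta$ is constant on $(0,r_0]$ and equals $\min\{\alpha_*k,\beta_*\}$ afterwards, so it is non-increasing. Since $\beta(\sqrt v)$ is the derivative of $F(\sqrt v)^2$, this function of $v$ is concave, and so is its square root.

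If $F(r_1)\le Q$, then $F'\ge cQ^{-1}N/(M+A/r)$ on $[r_0,r_1]$. By Lemma \ref{le:div} this is impossible for small $r_0$. We fix $r_0$ so that $F(r_1)>Q$. Then $F(r)\ge Q(1\wedge r)$, because $k$ is non-increasing.

Now let $F(r)\le Q$, so that $r<r_1$ and $k:=k(r)\ge1$. Put $\bar r=r\vee r_0$ and
\[
\ell=\inf\{s\ge\bar r:\ \gamma_*(s)\le k/\Lambda_1\}.
\]
Either $\alpha_*(\ell)\le k/\Lambda_1$, and then $F'\le k/\Lambda_1$ on $[\ell,\infty)$; or $\beta_*(\ell)\le(k/\Lambda_1)^2$, and then $F(s)^2\le F(\ell)^2+(ks/\Lambda_1)^2$ for $s\ge\ell$. In both cases $F(\Lambda_1\ell)\le F(\ell)+k\ell\le2k\ell$, which is (\ref{mod1}).

If $\ell=\bar r$, then $\alpha(r)\le\alpha_*(\ell)$, $\beta(r)\le\beta_*(\ell)$ and $1\le cN(\ell)$. So the left side of (\ref{mod2}) is at most $3cN(\ell)$. If $\ell>\bar r$, then $k=\Lambda_1\gamma_*(\ell)$. Hence
\[
1\vee\alpha(r)\le k\le\Lambda_1\alpha_*(\ell),\qquad\beta(r)\le k^2\le\Lambda_1^2\beta_*(\ell),
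\]
and the left side of (\ref{mod2}) is at most $3\Lambda_1^2cN(\ell)$.
\end{proof}

We shall use the following consequences, in which $w=F(r)$:
\begin{equation}\label{elem}
F'(r)\le\alpha(r)\le\frac wr,\qquad F'(r)^2\le\beta(r)\le\frac{w^2}{r^2},\qquad F(r')\le w+\alpha(r)(r'-r)^+\quad(r'\ge0).
\end{equation}

The third lemma bounds the dissipation from below. It does not require the two jump laws to be close in total variation.

\begin{lemma}\label{le:gain}
Let $F$ be as in Lemma \ref{le:mod}, and let $v:\R^n\to\R^m$ have increments bounded by $\frac32F$. Let $r=|x-x'|>0$, $w=F(r)\le Q$, $\alpha=\alpha(r)$, $\ell=\ell(r)$ and $|y-y'|\le\frac32w$. Put $h(e)=h(s,x,y,e)$, $h'(e)=h(s,x',y',e)$ and $\hat h=h-h'$. Let $\xi\in\R^m$ be a unit vector, and let $D\ge0$ be a Borel function on $E$ with
\[
D(e)\ge w-\alpha|\hat h(e)|-\langle\xi,v(x+h(e))-v(x'+h'(e))\rangle\qquad\lambda\text{-a.e.}
\]
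Then
\begin{equation}\label{gain}
\int_ED\,d\lambda\ge\frac{wN(\ell)}{10}-Cw\big(1+\alpha M(\ell)\big).
\end{equation}
\end{lemma}

\begin{proof}
Write $N=N(\ell)$ and $\chi=\langle\xi,v\rangle$. Since $N\le\pi((\Lambda_1\ell,1])$, there is a measure $\mathfrak m$ of mass $N$ which is a mixture of uniform laws on balls of radii greater than $\Lambda_1\ell$, and which is dominated by the images of $\lambda$ under both $h$ and $h'$. Multiplying $\lambda$ by the corresponding densities, composed with $h$ and $h'$, we obtain measures $\lambda_1,\lambda_2\le\lambda$ such that $h$ maps $\lambda_1$ to $\mathfrak m$ and $h'$ maps $\lambda_2$ to $\mathfrak m$. With $H=\int|\hat h|\,d(\lambda_1+\lambda_2)$ we have
\begin{equation}\label{g1}
2\int D\,d\lambda\ge\int D\,d(\lambda_1+\lambda_2)\ge2wN-\alpha H-I_1-I_2,
\end{equation}
where
\[
I_1=\int[\chi(x+j)-\chi(x'+j)]\,\mathfrak m(dj),\qquad I_2=\int\chi(x+h)\,d\lambda_2-\int\chi(x'+h')\,d\lambda_1 .
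\]

To estimate $I_1$, consider two balls of radius $R>\Lambda_1\ell\ge r$ whose centres are $r$ apart. Their intersection contains a ball of radius $R-r/2$, so it misses at most a fraction $nr/(2R)$ of each. Any two points of their union can be joined by at most $4R/(\Lambda_1\ell)$ steps of length at most $\Lambda_1\ell$. By (\ref{mod1}), the oscillation of $\chi$ on the union is therefore at most $12Rw/(\Lambda_1r)$. So the averages of $\chi$ over the two balls differ by at most $6nw/\Lambda_1=w/4$, and $I_1\le wN/4$.

To estimate $I_2$, disintegrate $\lambda_2$ along $h'$ and $\lambda_1$ along $h$, and glue them over $\mathfrak m$. This gives a measure on pairs $(e,e')$, with marginals $\lambda_2$ and $\lambda_1$, carried by the set $\{h'(e)=h(e')\}$. On this set
\[
(x+h(e))-(x'+h'(e'))=x-x'+\hat h(e)+\hat h(e').
\]
By (\ref{elem}) it follows that $I_2\le\frac32(wN+\alpha H)$. Thus (\ref{g1}) gives
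\[
2\int D\,d\lambda\ge\tfrac14wN-\tfrac52\alpha H .
\]

Finally, $|\hat h|\le\rho_0r+\frac32\rho w$ and $\alpha r\le w$. We have $\int\rho_0\,d\lambda_i\le L\sqrt N$, and by (\ref{split}), $\int\rho\,d\lambda_i\le\Lambda_2\ell N+CM(\ell)\le CM(\ell)$. Hence
\[
\alpha H\le2Lw\sqrt N+Cw\alpha M(\ell)\le\frac{wN}{50}+Cw\big(1+\alpha M(\ell)\big),
\]
and (\ref{gain}) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:key}]
Take $F$ from Lemma \ref{le:mod}, with $c_0$ to be fixed at the end, and let $L_F$ be its Lipschitz constant. Consider the solutions $(X,Y,Z,K)$ and $(X',Y',Z',K')$ started at time $t\in[t_1,t_2)$ from $x\ne x'$. For $0<\varepsilon<|x-x'|$ put
\[
\tau=\inf\{s\ge t:|\hat X_s|\le\varepsilon\}\wedge t_2 .
\]
Let $\varphi(v)=F(\sqrt v)$ for $v\ge\varepsilon^2$, and continue $\varphi$ by its tangent line for $v\le\varepsilon^2$. Then $\varphi$ is concave and $C^1$, and positive on $[0,\infty)$. Put
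\[
V_s=|\hat Y_s|-\varphi(|\hat X_s|^2).
\]
By (\ref{boot}), $V_\tau\le0$ if $|\hat X_\tau|>\varepsilon$, and $V_\tau\le\frac32L_F\varepsilon$ otherwise. We show that the bounded process $(V_{s\wedge\tau}^+)^3$ is a submartingale. This gives $V_t\le\frac32L_F\varepsilon$, and the proposition follows as $\varepsilon\to0$.

\medskip\noindent\emph{Step 1. The drift.} The function $(y,f)\mapsto((|y|-f)^+)^3$ is $C^2$ for $f>0$, and non-increasing in $f$. By the Meyer--It\^o formula \cite[Chapter IV, Theorem 70]{Pr}, $\varphi(|\hat X|^2)$ has the usual It\^o expansion, except that the continuous term containing $\varphi''$ is replaced by a continuous non-increasing process. That term can only increase $(V^+)^3$, and we discard it. It remains to show that the resulting drift is non-negative $dP\,ds$-a.e.\ before $\tau$.

Where $V_{s-}\le0$, the derivatives vanish and only a non-negative jump term is left. So fix $(s,\omega)$ such that $V:=V_{s-}>0$ and (\ref{K}) holds $\lambda$-a.e.\ for both solutions. Put
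\[
r=|\hat X_{s-}|,\qquad w=F(r),\qquad y=\hat Y_{s-},\qquad\xi=\frac y{|y|},\qquad\theta=F'(r)\frac{\hat X_{s-}}r,\qquad y_e=y+\hat K(e).
\]
Then $w<|y|\le Q$, and hence
\[
r\le w<|y|\le\tfrac32w,\qquad V\le w .
\]
We write $\alpha,\beta,\ell$ for $\alpha(r),\beta(r),\ell(r)$, and $N,A,M$ for $N(\ell),A(\ell),M(\ell)$. Note that $\varphi'(r^2)=\beta/(2w)$. By the concavity of $\varphi$ and (\ref{elem}),
\[
\varphi(|\hat X_{s-}+\hat h(e)|^2)\le f(e):=w+\langle\theta,\hat h(e)\rangle+R(e),\qquad R(e):=\min\Big\{\frac{\beta|\hat h(e)|^2}{2w},\,2\alpha|\hat h(e)|\Big\}.
\]
Define $V_e=|y_e|-f(e)$ and
\[
D_1(e)=|y_e|-\langle\xi,y_e\rangle,\qquad D_2(e)=\frac{(V_e^+)^3-V^3-3V^2(V_e-V)}{3V^2},\qquad D=D_1+D_2 .
\]
Both $D_1$ and $D_2$ are non-negative, and
\begin{equation}\label{ident}
\langle\xi,\hat K\rangle-\langle\theta,\hat h\rangle=(V_e-V)-D_1+R .
\end{equation}
The jump term of the drift is at least
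\[
\int_E\Big[(V_e^+)^3-V^3-3V^2\big(\langle\xi,\hat K\rangle-\langle\theta,\hat h\rangle\big)\Big]d\lambda=3V^2\int_E(D-R)\,d\lambda .
\]
Hence the whole drift is at least $3V^2\mathcal I$, where
\begin{equation}\label{drift}
\mathcal I=\mathcal D+\mathcal B-|\hat g|-|\theta||\hat b|-\frac{\beta|\hat\sigma|^2}{2w}-\int_ER\,d\lambda,
\end{equation}
\[
\mathcal D=\int_ED\,d\lambda,\qquad\mathcal B=\frac{|(I-\xi\xi^T)\hat Z|^2}{2|y|}+\frac{|\xi^T\hat Z-\theta^T\hat\sigma|^2}{V}.
\]

\medskip\noindent\emph{Step 2. What $\mathcal D$ controls.} If $V_e\ge0$, then $D_2=(V_e-V)^2(V_e+2V)/(3V^2)$. If $V_e<0$, then $D_2=\frac23V-V_e$. In both cases
\begin{equation}\label{D2}
D_2\ge-V_e,\qquad D_2\ge\tfrac23\min\{|V_e-V|^2/w,\ |V_e-V|\}.
\end{equation}
The first inequality gives $D\ge f(e)-\langle\xi,y_e\rangle\ge w-\alpha|\hat h|-\langle\xi,y_e\rangle$. By (\ref{K}), $y_e$ is the difference of the values of $u(s,\cdot)$ at the two positions after the jump. So Lemma \ref{le:gain} applies with $v=u(s,\cdot)$:
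\begin{equation}\label{Dlow}
\mathcal D\ge\tfrac1{10}wN-Cw(1+\alpha M).
\end{equation}

By (\ref{boot}) and (\ref{elem}), $|y_e|\le\frac32(w+\alpha|\hat h|)$. We claim that
\begin{equation}\label{Kbd}
|\hat K|\le3w+\tfrac32\alpha|\hat h|,\qquad|\hat K|\le C\big(\sqrt{wD}+\alpha|\hat h|\big).
\end{equation}
The first bound is immediate, and it implies the second where $D\ge w$. Where $D<w$ we have $D\le\sqrt{wD}$, and (\ref{D2}) gives $|V_e-V|\le\frac32\sqrt{wD}$. Then (\ref{ident}) yields $|\langle\xi,\hat K\rangle|\le\frac52\sqrt{wD}+3\alpha|\hat h|$. For the orthogonal component,
\[
|(I-\xi\xi^T)\hat K|^2=|y_e|^2-\langle\xi,y_e\rangle^2\le2D_1|y_e|\le3wD+3\sqrt{wD}\,\alpha|\hat h| .
\]
This proves (\ref{Kbd}).

\medskip\noindent\emph{Step 3. The negative terms.} We use (\ref{elem}), $|\hat\sigma|\le Lr$ and $|\hat h|\le\rho_0r+\frac32\rho w$ throughout. By (\ref{split}),
\begin{equation}\label{n1}
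\frac{\beta|\hat\sigma|^2}{2w}+\int_ER\,d\lambda\le Cw+Cw\int_E\min\{\beta\rho^2,\alpha\rho\}\,d\lambda\le Cw(1+\alpha M+\beta A).
\end{equation}

Next, $|\hat Z|\le|(I-\xi\xi^T)\hat Z|+|\xi^T\hat Z-\theta^T\hat\sigma|+Lw$, so $L|\hat Z|\le\mathcal B+Cw$. By (\ref{Kbd}), $\|\hat K\|\le C\sqrt{w\mathcal D}+Cw(1+\alpha)$. Therefore
\begin{equation}\label{n2}
|\hat g|\le L(r+|y|+|\hat Z|+\|\hat K\|)\le\mathcal B+\tfrac14\mathcal D+Cw(1+\alpha).
\end{equation}

On $\{l\ne0\}$ we have $\rho=0$ by (H2.1)(iv), so $\alpha|\hat h|\le\rho_0w$ there. We apply the second bound in (\ref{Kbd}) on $E_\ell$ and the first on its complement. Since $|\theta|\le\alpha\wedge\sqrt\beta$, (\ref{split}) gives
\[
|\theta|\int_E|l||\hat K|\,d\lambda\le C\sqrt{\beta A}\,\big(\sqrt{w\mathcal D}+w\big)+Cw\alpha M .
\]
Consequently
\begin{equation}\label{n3}
|\theta||\hat b|\le\tfrac14\mathcal D+Cw(1+\alpha M+\beta A).
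\end{equation}

Inserting (\ref{n1})--(\ref{n3}) and then (\ref{Dlow}) into (\ref{drift}), we obtain
\[
\mathcal I\ge w\Big(\frac N{20}-C_*(1+\alpha M+\beta A)\Big),
\]
where $C_*$ depends only on $n,L,\Lambda$, and not on $c_0$ or $F$. We choose $c_0=1/(20C_*)$. Then (\ref{mod2}) gives $\mathcal I\ge0$.
\end{proof}

\subsection{Well-posedness and $L^p$ estimates on an arbitrary time interval}

\begin{theorem}\label{th:wp}
Assume {\rm(H2.1)} and {\rm(H3.1)}, and let $T>0$ be arbitrary. For every $t\in[0,T]$ and $\zeta\in L^2(\F_t;\R^n)$, FBSDE (\ref{fbsde}) has a unique solution. There is a deterministic continuous function $u$ on $[0,T]\times\R^n$ such that $Y_s=u(s,X_s)$, (\ref{K}) holds, and
\begin{equation}\label{lip}
|u(s,x)|\le L_0,\qquad|u(s,x)-u(s,x')|\le L_F|x-x'| .
\end{equation}
The constant $L_F$ depends only on $n,L,T,\Lambda$ and $\pi$.
\end{theorem}

\begin{proof}
Take $F$ from Proposition \ref{pr:key} with $Q=\max\{L,2L_0\}$, and let $L_F$ be its Lipschitz constant. The increments of $\Phi$ are bounded by $\min\{Lr,2L_0\}\le F(r)$. We argue backwards in time, as in \cite{D}.

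Suppose that the theorem holds for all initial times in $[t_2,T]$, and that the increments of $u$ on this interval are bounded by $F$. Apply Lemma \ref{le:local} on $[t_1,t_2]$, $t_1=(t_2-\delta)^+$, with $\psi=u(t_2,\cdot)$ and $L_1=L_F$. Concatenation gives a solution on $[t,T]$ for each $t\in[t_1,t_2]$. It is unique, because any solution satisfies $Y_{t_2}=u(t_2,X_{t_2})$. By (\ref{bound}), the extended field satisfies $|u|\le L_0$.

Let $r=|x-x'|$. By (\ref{localest}), the solutions started from $(t,x)$ and $(t,x')$ satisfy
\[
|u(t,x)-u(t,x')|\le\EE F(|\hat X_{t_2}|)+\EE\int_t^{t_2}|\hat g|\,ds\le F(r)+L_F\EE|\hat X_{t_2}-(x-x')|+C'\sqrt\delta\,r\le F(r)+C''\sqrt\delta\,r,
\]
where $C',C''$ depend only on $L$ and $L_F$. Choose $\delta\le\delta_0$ with $C''\sqrt\delta\le\frac12$. For $r\le1$ the right side is at most $\frac32F(r)$, since $r\le F(r)$. For $r\ge1$ the left side is at most $2L_0\le F(r)$. So (\ref{boot}) holds, and by Proposition \ref{pr:key} the increments of $u$ are bounded by $F$ on $[t_1,t_2]$. As $\delta$ does not depend on $t_2$, finitely many steps reach time $0$.
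\end{proof}

\begin{theorem}\label{th:lp}
Assume {\rm(H2.1)} and {\rm(H3.1)}. Let $p\ge2$, $t\in[0,T]$ and $\zeta,\zeta'\in L^p(\F_t;\R^n)$. With constants $C_p$ independent of $t,\zeta,\zeta'$ and $\delta$, we have a.s.
\[
{\rm(i)}\quad\EE\Big[\sup_{t\le s\le T}\big(|\hat X_s|^p+|\hat Y_s|^p\big)+\Big(\int_t^T(|\hat Z_s|^2+\|\hat K_s\|^2)ds\Big)^{p/2}\Big|\F_t\Big]\le C_p|\zeta-\zeta'|^p .
\]
If also $\sup_s\int_E|h(s,0,0,e)|^p\lambda(de)<\infty$, then for all $0\le\delta\le T-t$,
\begin{align*}
&{\rm(ii)}\quad\EE\Big[\sup_{t\le s\le t+\delta}|X_s-\zeta|^p\Big|\F_t\Big]\le C_p\,\delta\,(1+|\zeta|^p),\\
&{\rm(iii)}\quad\EE\Big[\Big(\int_t^{t+\delta}(|Z_s|^2+\|K_s\|^2)ds\Big)^{p/2}\Big|\F_t\Big]\le C_p\,\delta^{p/2}(1+|\zeta|^p).
\end{align*}
\end{theorem}

\begin{proof}
(i) By (\ref{lip}), $|\hat Y|\le L_F|\hat X|$. Hence $|\hat h|\le(\rho_0+L_F\rho)|\hat X_-|$, and the jumps of $\hat X$ are at most $C|\hat X_-|$. Work on an interval $[s_1,s_1+\delta]$ with $\delta\le1$, and stop when $|\hat X|+\int(|\hat Z|^2+\|\hat K\|^2)ds$ first exceeds $j$. Let $\mathcal X$ and $\mathcal W$ be the conditional $L^p$ norms, given $\F_{s_1}$, of $\sup|\hat X|$ and $(\int(|\hat Z|^2+\|\hat K\|^2)ds)^{1/2}$ up to that time. Both are finite.

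The Burkholder--Davis--Gundy inequality and (\ref{liwei}), applied to the backward equation, give $\mathcal W\le C\mathcal X+C\sqrt\delta\,\mathcal W$. The same inequality and (\ref{kunita}), applied to the forward equation, give $\mathcal X\le|\hat X_{s_1}|+C\delta^{1/p}\mathcal X+C\sqrt\delta\,\mathcal W$. For small $\delta$ we obtain $\mathcal X+\mathcal W\le C|\hat X_{s_1}|$. Let $j\to\infty$ and iterate over finitely many intervals.

(ii), (iii) For $s<s'$ the variable $u(s',X_s)$ is $\F_s$-measurable, so
\[
\EE\big[\,|Y_{s'}-\EE[Y_{s'}|\F_s]|^2\,\big|\F_s\big]\le\EE\big[\,|u(s',X_{s'})-u(s',X_s)|^2\,\big|\F_s\big]\le L_F^2\,\EE\big[\,|X_{s'}-X_s|^2\,\big|\F_s\big].
\]
Multiply by $1_G$ with $G\in\F_{s_1}$, take expectations, sum over a partition of $[s_1,s_2]$, and let the mesh tend to $0$. The drift terms disappear, and we find
\[
\EE\Big[1_G\int_{s_1}^{s_2}(|Z_s|^2+\|K_s\|^2)ds\Big]\le L_F^2\,\EE\Big[1_G\int_{s_1}^{s_2}(|\sigma|^2+\|h\|^2)ds\Big].
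\]
The sets $G\times(s_1,s_2]$ generate the predictable $\sigma$-field. Hence, using (\ref{bound}),
\[
|Z_s|^2+\|K_s\|^2\le C(1+|X_s|^2)\qquad dP\,ds\text{-a.e.}
\]
So all coefficients of the forward equation grow at most linearly in $X$. Now (\ref{kunita}) and Gronwall's lemma give $\EE[\sup_s|X_s|^p|\F_t]\le C_p(1+|\zeta|^p)$. Estimate (iii) follows at once, and (ii) follows from one more application of (\ref{kunita}) and the Burkholder--Davis--Gundy inequality.
\end{proof}

\subsection{A necessary and sufficient condition for well-posedness}

In this subsection $n_0=n$. We consider L\'evy measures satisfying:
\begin{description}
\item[(H3.2)] There are $e_0\in(0,1]$, $C_0\ge1$ and a non-increasing function $\nu\ge0$ such that, on $\{0<|e|<e_0\}$, $\lambda$ has a density between $\nu(|e|)$ and $C_0\nu(|e|)$.
\end{description}
We call FBSDE (\ref{fbsde}) \emph{non-degenerate} if, for some $L$, it satisfies (H2.1) with $\rho+|l|\le L(1\wedge|e|)$, and if, with the convention $h(t,x,y,0)=0$,
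\[
L^{-1}|e-e'|\le|h(t,x,y,e)-h(t,x,y,e')|\le L|e-e'|\qquad\text{for }|e|,|e'|<e_0\text{ and all }t,x,y .
\]

\begin{theorem}\label{th:iff}
Under {\rm(H3.2)} the following are equivalent.

{\rm(a)} $\int_E(1\wedge|e|)\lambda(de)=\infty$.

{\rm(b)} For every $T>0$ and in all dimensions $m,d$, every non-degenerate FBSDE (\ref{fbsde}) has a unique solution for every $(t,\zeta)$, and the conclusions of Theorems \ref{th:wp} and \ref{th:lp} hold.

{\rm(c)} For some $T>0$, every FBSDE (\ref{fbsde}) with $m=1$, $\sigma=g=l=0$, $h(e)=e/(1\vee|e|)$ and smooth bounded Lipschitz $b=b(y)$ and $\Phi$ has at most one solution starting from $(0,0)$.
\end{theorem}

\begin{remark}\rm
If the density of $\lambda$ is comparable to $|e|^{-n-\kappa}$ near $0$, well-posedness holds exactly for $\kappa\ge1$. If it is comparable to $|e|^{-n-1}(\log\frac1{|e|})^{-\kappa}$, well-posedness holds exactly for $\kappa\le1$. Thus the normal inverse Gaussian and Meixner measures are on the positive side, while the variance gamma measure and all finite measures are on the negative side.
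\end{remark}

The necessity of (a) comes from the next proposition, which needs no regularity of $\lambda$. Its proof uses a monotone iteration, as in Antonelli and Hamad\`ene \cite{AH}.

\begin{proposition}\label{pr:nonuniq}
Let $\lambda$ be any L\'evy measure, let $h=h(e)$ belong to $L^1(\lambda)\cap L^2(\lambda)$, and let $T>0$. Take $m=1$ and $\sigma=g=l=0$. There are smooth bounded Lipschitz functions $b(y)$ and $\Phi(x)$ for which (\ref{fbsde}) has two solutions starting from $(0,0)$, one with $Y_0\ge\frac12$ and one with $Y_0\le-\frac12$.
\end{proposition}

\begin{proof}
Let $\vartheta$ be smooth, odd and non-decreasing, with $\vartheta=1$ on $[\frac12,\infty)$. Put $m_1=\int|h|\,d\lambda$ and $a=\max\{8m_1,1/T\}$, and define
\[
b(y)=a\,\vartheta(y)\,(1,0,\dots,0)^T+\int_Eh\,d\lambda,\qquad\Phi(x)=\vartheta(x^1).
\]
Let $J_s=\int_0^s\int_Eh^1d\mu$ and $S_s=\int_0^s\int_E|h|\,d\mu$, so that $|J|\le S$. By martingale representation, solutions correspond to fixed points of the map
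\[
\mathcal T(Y)_s=\EE\Big[\vartheta\Big(a\int_0^T\vartheta(Y_r)dr+J_T\Big)\Big|\F_s\Big].
\]
This map preserves order and is continuous along monotone sequences.

Let $\tau=\inf\{s\ge0:S_s>as/2\}$. The process $S_s/s$ is a non-negative reverse martingale with mean $m_1$. Doob's maximal inequality therefore gives $P(\tau<\infty)\le2m_1/a\le\frac14$. On $\{s<\tau\}$ we have $S_s\le as/2$, so there $\tau<\infty$ implies $S_r-S_s>a(r-s)/2$ for some $r>s$. By the independence and stationarity of increments,
\[
P(\tau<\infty\,|\,\F_s)\le\tfrac14\qquad\text{on }\{s<\tau\}.
\]

Put $Y^0_s=\frac12\,1_{\{s<\tau\}}-1_{\{s\ge\tau\}}$. On $\{\tau=\infty\}$ we have $a\int_0^T\vartheta(Y^0_r)dr+J_T\ge aT/2\ge\frac12$. Hence $\mathcal T(Y^0)_s\ge\frac34-\frac14$ on $\{s<\tau\}$, and so $\mathcal T(Y^0)\ge Y^0$. The iterates $\mathcal T^j(Y^0)$ increase to a fixed point $Y\ge Y^0$. Since $Y_0$ is deterministic and $P(\tau>0)>0$, we get $Y_0\ge\frac12$. In the same way $\mathcal T(-Y^0)\le-Y^0$, and the iterates of $-Y^0$ decrease to a fixed point with $Y_0\le-\frac12$.
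\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iff}]
Clearly (b) implies (c), and (c) implies (a) by Proposition \ref{pr:nonuniq}. Assume (a). We verify (H3.1) for a non-degenerate system.

By the layer cake formula, $\nu(|e|)1_{\{|e|<e_0\}}de=\int U_{0,s}\,\pi_0(ds)$ for a measure $\pi_0$ on $(0,e_0]$. By (a), $\int s\,\pi_0(ds)=\infty$. Fix $(t,x,y)$ and $s\le e_0$. By invariance of domain and the lower Lipschitz bound, the image of $\{|e|<s\}$ under $h(t,x,y,\cdot)$ contains $\{|j|<s/L\}$. This map enlarges volumes by a factor at most $L^n$. So the image of $U_{0,s}$ dominates $L^{-2n}U_{0,s/L}$.

Let $\pi$ be $L^{-2n}$ times the image of $\pi_0$ under $s\mapsto s/L$. Then (H3.1)(i) and (iii) hold with $a\equiv0$. The set $\{\rho+|l|>r\}$ is empty for $r\ge L$, and for $r<L$ its measure is at most
\[
\lambda\{|e|\ge e_0\}+C_0\,\pi_0((r/L,e_0]).
\]
Since $\pi_0$ has infinite mass, (H3.1)(ii) holds for large $\Lambda$. Theorems \ref{th:wp} and \ref{th:lp} now give (b).
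\end{proof}

Finally, we show that infinite variation alone does not give the estimate (\ref{lip}) when the jumps lie on nested lattices.

\begin{proposition}\label{pr:lattice}
Let $n=m=1$, $T=2$, $r_j=2^{-3^j}$ and $\lambda=\sum_{j\ge1}r_j^{-1}(\delta_{r_j}+\delta_{-r_j})$, which satisfies (\ref{iv}). Take $\sigma=g=l=0$, $h(e)=e$, $b(y)=y$ and $\Phi_k(x)=r_k\phi(x/r_k)$, where $\phi(x)=\sin(2\pi x)/(2\pi)$. These systems satisfy {\rm(H2.1)} with one constant $L$. They cannot all be uniquely solvable with continuous decoupling fields that are Lipschitz in $x$ uniformly in $k$.
\end{proposition}

\begin{proof}
Suppose that they are, with fields $u_k$ and a common Lipschitz constant $C$. By uniqueness $u_k$ is $r_k$-periodic in $x$. By (\ref{K}), $K(\pm r_j)=0$ for $j\le k$ and $|K(\pm r_j)|\le Cr_j$ for $j>k$. Also $Z=0$, since by uniqueness the solution does not depend on $B$. Since $\sum_{j>k}r_j=o(r_k^2)$, we have $Y_s=Y_0+o(r_k)$ in $L^2$, and $X_2=x+2Y_0+o(r_k)$ in $L^2$ modulo $r_k\mathbb Z$, uniformly in $s$ and in the starting point $x$.

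Hence the bounded, equi-Lipschitz functions $U_k(x)=u_k(0,r_kx)/r_k$ satisfy $U_k(x)=\phi(x+2U_k(x))+o(1)$. A subsequence converges to a bounded continuous $U$ with $U(x)=\phi(x+2U(x))$. Then $x\mapsto x+2U(x)$ maps $\R$ onto $\R$ and is a right inverse of $y\mapsto y-2\phi(y)$. So the latter map is injective. This is false, because its derivative changes sign.
\end{proof}

\end{document}
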